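\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{The Contact as an exact upper bound on the gap in the BEC-BCS crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the mean-field theory of the BEC-BCS crossover the {\it contact} $C$ is proportional to the square of the gap. This identity is known to fail beyond mean field. Here, we prove that it survives as an inequality. For the zero-range Fermi gas at zero temperature, the exact gap $E_g$ to states with unpaired atoms obeys $E_g^2\le \min(\mu,0)^2+K_0\hbar^4C/m^2$, with one constant $K_0$ for all scattering lengths and chemical potentials $\mu$. In the central region of the crossover we obtain the explicit bound $E_g\le 2\hbar^2\sqrt C/m$. The derivation uses neither a variational form of the ground state nor an assumption of superfluid order.
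\end{abstract}

\section{Introduction}

Two quantities are commonly used to describe pairing in an ultracold mixture of fermions. One is spectroscopic, the energy gap for the creation of an unpaired atom\cite{Schirotzek}. The other is thermodynamic, the contact of Tan\cite{Tan,BP}, which has been measured with high precision\cite{Hoinka}. If $a$ is the scattering length and $\eta=1/a$, the contact $C$ follows from the grand potential $\Omega$,
\begin{equation}
-\frac1V\left(\frac{\partial\Omega}{\partial\eta}\right)_{V,\mu}=\frac{\hbar^2C}{4\pi m}\equiv\frac{m}{4\pi\hbar^2}\,\Delta^2 .\label{C}
\end{equation}
Throughout this article $\Delta=\hbar^2\sqrt C/m$ is {\it defined} by (\ref{C}). It is the energy called $\Delta_\infty$ by Pieri, Perali and Strinati\cite{Pieri}.

Romero-Roch\'{\i}n\cite{RR} analyzed the contact as the variable conjugate to $\eta$ and showed that, in the Eagles-Leggett mean-field theory, $\Delta$ equals the gap parameter. In that theory the lowest fermionic excitation energy is therefore given by
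\begin{equation}
E_g^2=\mu_-^2+\Delta^2,\qquad \mu_-=\max(-\mu,0).\label{MF}
\end{equation}
He suggested on this basis that a measurement of the contact gives information on the excitation spectrum.

The identity (\ref{MF}) is not exact. As discussed by Haussmann, Punk and Zwerger\cite{HPZ}, non-condensed pairs also contribute to $C$, and they dominate at weak coupling. The connections between contact and spectrum obtained beyond mean field rely on ladder approximations\cite{Pieri,HPZ}, or on a truncated operator product expansion combined with a maximum entropy reconstruction\cite{Gubler}. The available exact statements do not bound the gap from above. The moment sum rules of Harris and Lange\cite{HL} give such a bound on a lattice, but it diverges in the zero-range limit. Cohen's inequality\cite{Cohen} bounds the energy per atom needed to create a {\it macroscopic} polarization at unitarity and, as he points out, the spectral gap may exceed it. Recently Goto\cite{Goto} proved the stability of the zero-range gas and the existence of its thermodynamic limit; these results concern the ground state energy.

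In this article we show that one half of (\ref{MF}) is true for the full many-body problem, up to a constant. There is a number $K_0$ such that, for {\it all} $\mu$ and $\eta$,
\begin{equation}
E_g^2\le\mu_-^2+K_0\,\Delta^2 .\label{main}
\end{equation}
Moreover,
\begin{equation}
E_g\le2\Delta\qquad{\rm if}\qquad 0\le\mu\le\tfrac32\Delta ,\label{two}
\end{equation}
a range which, according to the measured values of $\mu$ and $C$, includes the unitary gas. To our knowledge these are the first rigorous bounds on the gap in terms of the contact. Section 2 gives the precise definitions. Section 3 derives an explicit inequality between gap, contact and chemical potential, which settles the central region. Section 4 treats the BCS and BEC extremes, each of which needs a different argument.

\section{The contact and the gap of the interacting gas}

We set $\hbar=2m=1$ and use the standard lattice regularization of the contact potential\cite{WC}. The atoms occupy a periodic cubic lattice of spacing $b$ and volume $V=L^3$. We write $\int dx=b^3\sum_x$ and $\int_k=V^{-1}\sum_k$. With $\psi_\sigma(x)=V^{-1/2}\sum_ke^{ikx}c_{k\sigma}$, the grand canonical Hamiltonian is
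\begin{equation}
\HH=\sum_{k\sigma}\xi_kc^\dagger_{k\sigma}c_{k\sigma}-U\int dx\,\psi^\dagger_\up\psi^\dagger_\dn\psi_\dn\psi_\up ,\qquad
\frac1U=\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\frac1{2\epsilon_k}-\frac\eta{8\pi}.\label{H}
\end{equation}
Here $\xi_k=\epsilon_k-\mu$ and $\epsilon_k=2b^{-2}\sum_j(1-\cos k_jb)$, so that $4k^2/\pi^2\le\epsilon_k\le k^2$. For small $b$ one has $U>0$.

The lowest eigenvalue of $\HH$ is $\Omega$. We recall two consequences of spin-reflection positivity. The ground state energies at fixed numbers obey $2E(N_\up,N_\dn)\ge E(N_\up,N_\up)+E(N_\dn,N_\dn)$ (Ref.~\cite{Goto}, Proposition 2.2), and for an even number of atoms the ground state is a nondegenerate singlet\cite{Lieb}. Thus $\HH$ has a normalized ground state $\Psi$ that is a singlet with definite particle number and momentum. We take any such state. Its occupation numbers $n_k$ are the same for both species, and $n=\int_kn_k$ is the density of {\it one} species.

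Since $dU/d\eta=U^2/8\pi$, the Hellmann-Feynman theorem turns (\ref{C}) into the form given in Ref.~\cite{BP},
\begin{equation}
\Delta=\|\chi\|,\qquad \chi=UB\Psi,\qquad B=\psi_\dn(0)\psi_\up(0).\label{chi}
\end{equation}
At a level crossing we take (\ref{chi}) as the definition. Because $\Omega$ is concave in $U$, $\|B\Psi\|$ does not decrease with $U$. Hence $\Delta$ is a nondecreasing function of $\eta$ at fixed $\mu$.

The gap $E_g$ is the lowest eigenvalue of $\HH-\Omega$ among states with $N_\up\ne N_\dn$. By spin rotation symmetry, $\HH-\Omega\ge E_g$ on all states orthogonal to the singlets. We also use the single-particle gap $E_1\ge E_g$, the lowest eigenvalue with $|N_\up-N_\dn|=1$. The two coincide unless unpaired atoms attract so strongly that several of them cost less than one. We shall prove (\ref{two}) for $E_1$. We shall prove (\ref{main}) for $E_1$ whenever $\mu\ge0$ or $E_g>|\mu|$; in the remaining case (\ref{main}) is immediate.

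The inequalities (\ref{main}) and (\ref{two}) refer to the limit $L\to\infty$ followed by $b\to0$, at fixed $\mu$ and $\eta$, along any sequences on which $E_g$, $E_1$, $n$ and $\Delta$ converge in $[0,\infty]$. We may suppose that $\Delta$ stays finite. Accordingly, the estimates below are meant for $b$ small enough and then $L$ large enough. The letters $K$ and $c$ denote positive constants, which may change from line to line but never depend on $\mu,\eta,b$ or $L$. The same applies to the symbol $O(\cdot)$.

We shall often use the field at the origin filtered by a function $f(k)$,
\begin{equation}
\psi_\sigma[f]=V^{-1/2}\sum_kf(k)c_{k\sigma},\qquad \|\psi_\sigma[f]\|^2=\int_k|f|^2,\qquad\|\psi_\sigma[f]\Psi\|^2=\int_k|f|^2n_k .\label{norms}
\end{equation}
The formula for the operator norm expresses the Pauli principle. A set in place of $f$ stands for its indicator function.

\section{An exact relation between the contact and the gap}

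We start from the mean energies for removing and adding one atom, familiar from the Koltun sum rule\cite{Koltun}. The equation of motion is
\[
[c_{k\up},\HH]=\xi_kc_{k\up}-UV^{-1/2}\int dx\,e^{-ikx}\psi^\dagger_\dn\psi_\dn\psi_\up .
\]
Together with translation invariance it gives
\begin{align}
\langle c^\dagger_{k\up}(\HH-\Omega)c_{k\up}\rangle&=P_k-\xi_kn_k,\label{rem}\\
\langle c_{k\up}(\HH-\Omega)c^\dagger_{k\up}\rangle&=P_k+\xi_k(1-n_k)-Un,\label{add}
\end{align}
where $P_k=V^{1/2}\langle\psi_\dn(0)c_{k\up}\Psi,\chi\rangle$, which is real by (\ref{rem}). The left sides are at least $E_1n_k$ and $E_1(1-n_k)$. Since $U>0$, for every $0\le E\le E_1$,
\begin{equation}
P_k\ge(E+\xi_k)n_k,\qquad P_k\ge(E-\xi_k)(1-n_k).\label{P1}
\end{equation}
Multiplying these by $E-\xi_k$ and $E+\xi_k$, respectively, and adding, we eliminate $n_k$,
\begin{equation}
P_k\ge\frac{E^2-\xi_k^2}{2E}\qquad{\rm for}\quad|\xi_k|<E.\label{P2}
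\end{equation}

A gap therefore forces $P_k$ to be large. The sum $\int_kP_k=\Delta^2/U$ diverges as $b\to0$ and imposes no restriction. The sum of the {\it squares}, however, is controlled by the contact. For real $f$,
\begin{equation}
\int_kfP_k=\langle\psi_\dn(0)\psi_\up[f]\Psi,\chi\rangle .\label{Pf}
\end{equation}
By (\ref{norms}), the first vector has norm at most $(n\int_kf^2)^{1/2}$. Choosing $f=P$ we find
\begin{equation}
\int_kP_k^2\le n\Delta^2 .\label{Bessel}
\end{equation}

Now let $\max(\mu,0)<E<E_1$. By (\ref{P1}), $n\le\int_kP_k/(E+\xi_k)$. We insert this in (\ref{Bessel}) and complete the square,
\[
\int_k\left(2P_k-\frac{\Delta^2}{E+\xi_k}\right)^2\le\Delta^4\int_k\frac1{(E+\xi_k)^2}.
\]
Using (\ref{P2}) and passing to the limit by dominated convergence, we obtain
\begin{equation}
\int_0^\infty d\epsilon\,\sqrt\epsilon\left[\frac{E^2-\xi^2}{E}-\frac{\Delta^2}{E+\xi}\right]_+^2\le\frac{\pi\Delta^4}{2\sqrt{E-\mu}},\qquad\xi=\epsilon-\mu ,\label{master}
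\end{equation}
where $[\,\cdot\,]_+$ is the positive part. This inequality holds at every scattering length. Any $E>\max(\mu,0)$ that violates it is an upper bound on the gap.

To extract simple consequences, suppose also that $E>2\Delta$, and take $E$ as the unit of energy. For $0\le\xi\le\sqrt{6/7}$ the bracket in (\ref{master}) is at least
\[
1-\xi^2-\frac1{4(1+\xi)}\ \ge\ \frac34-\frac78\xi^2\equiv y(\xi)\ge0 .
\]
On this interval $\int\sqrt\xi\,y^2d\xi=\frac{12}{77}(6/7)^{3/4}>0.138$ and $\int y^2d\xi=\frac3{10}(6/7)^{1/2}>0.276$. For $\mu\ge0$, Minkowski's inequality then shows that the left side of (\ref{master}) exceeds $0.138\sqrt{1+4\mu}$. The right side is at most $\pi/(32\sqrt{1-\mu})<0.099/\sqrt{1-\mu}$. Since $(1+4\mu)(1-\mu)\ge1$ for $0\le\mu\le3/4$, the inequality is violated in that range. This proves (\ref{two}).

If we only know that $|\mu|\le1/2$ in these units, the left side is still at least $\int_{1/2}^{\sqrt{6/7}}\sqrt{\xi-1/2}\,y^2d\xi>0$, while the right side is at most $\pi\Delta^4/\sqrt2$. Thus $\Delta\ge cE$, and we conclude that for all $\mu$ and $\eta$
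\begin{equation}
E_1\le\max(2|\mu|,K\Delta).\label{central}
\end{equation}
This proves (\ref{main}) in any region $\Delta\ge c|\mu|$, including $\mu=0$.

For later use we note a bound on the density. If $\mu<0$, (\ref{P1}) with $E=0$ and (\ref{Bessel}) give $n\le\int_kP_k/\xi_k\le(n\Delta^2\int_k\xi_k^{-2})^{1/2}$. In the limit,
\begin{equation}
n\le\frac{\Delta^2}{8\pi\sqrt{|\mu|}} .\label{dens}
\end{equation}

\section{The two extremes of the BEC-BCS crossover}

It remains to treat $\Delta\ll|\mu|$, where (\ref{master}) does not yield the power of $\Delta$ claimed in (\ref{main}). By rescaling lengths we set $|\mu|=1$ in this section.

\subsection{Thermodynamics of the weakly attractive gas}

Let $\mu=1$ and $a<0$, with $\lambda=8\pi|a|$ small. We denote the Fermi sea by $F=\{k:\xi_k<0\}$ and put $n_0=\int_F1$, $\omega_0=2\int_F\xi_k$ and $\omega=\Omega/V$. For $\lambda/2\le\delta\le1$ the shell $|\xi_k|\le\delta$ has measure between $c\delta$ and $K\delta$. The purpose of this subsection is to prove
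\begin{equation}
\int_k|n_k-1_F|\le K\lambda,\qquad \big\|\chi-\lambda\,\psi_\dn[F]\psi_\up[F]\Psi\big\|\le K\lambda^{3/2}.\label{structure}
\end{equation}
We obtain these by comparing upper and lower bounds on $\omega$ that agree up to $O(\lambda^2)$. The first-order formula for $\omega$ is classical, and for repulsive potentials it was proved in Ref.~\cite{LSS}. It is only a tool here, but we need it for attractive zero-range forces and with its remainder terms.

\paragraph{Upper bound.} Let $\zeta(k)$ be a smooth radial function, equal to $0$ for $|k|\le2$ and to $1$ for $|k|\ge3$. Set $w(k)=\zeta(k)/(2\epsilon_k+2)$, which vanishes on $F$. The position space kernel of $(\epsilon_k+1)^{-1}$ is positive with integral one, and that of $1-\zeta$ is a periodized Schwartz function. Hence the kernels $\check w$, $(w^2)^\vee$ and $(\epsilon w^2)^\vee$ have $L^1$ norms at most $K$. Also, $\int_kw^2\le K$ and $\int_k\epsilon w^2\le K/b$.

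We put the $\dn$ atoms in the Fermi sea, with real Slater determinant $D(Y)$, where $Y=(y_1,\dots,y_{N_0})$ and $N_0=n_0V$. Averages with weight $D^2$ are denoted by $\mathbb E$. By Hadamard's inequality, the $p$-point densities of $Y$ are at most $n_0^p$. Let $\gamma(x)=\int_Fe^{ikx}$, $\gamma_j=\gamma(\cdot-y_j)$ and $w_j=\check w(\cdot-y_j)$. On the space of Fermi sea orbitals define
\[
S=\lambda\sum_j|w_j\rangle\langle\gamma_j|,\qquad A=(1+S^\dagger S)^{-1},\qquad J=(1+S)A^{1/2}.
\]
The range of $S$ is orthogonal to that space, so $J$ is an isometry. Let $\Phi_Y$ be the Slater determinant of $\up$ atoms obtained by applying $J$ to a fixed real orthonormal basis. Our normalized trial state is $D(Y)\Phi_Y$. We write $A_{ij}=\langle\gamma_i,A\gamma_j\rangle$, so that $|A_{ij}|\le n_0$.

Since $A\le1$, the kinetic energy ${\rm Tr}\,J^\dagger\epsilon J$ of the $\up$ atoms exceeds its free value by at most
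\begin{equation}
\lambda^2\sum_{ij}A_{ij}\langle w_i,\epsilon w_j\rangle .\label{u1}
\end{equation}
The interaction energy is $-U\sum_j\|v_j\|^2$, with $v_j=A^{1/2}(\gamma_j+\lambda\sum_i\check w(y_j-y_i)\gamma_i)$. Expanding $\|Uv_j-\lambda A^{1/2}\gamma_j\|^2\ge0$, we bound it by
\begin{equation}
\Big(\frac{\lambda^2}U-2\lambda\Big)\sum_jA_{jj}-2\lambda^2\sum_{ij}\check w(y_i-y_j)A_{ij}.\label{u2}
\end{equation}

For the kinetic energy of the $\dn$ atoms, let a prime indicate that $y_j$ has moved to one of its six neighbors. We have $\|D\Phi-D'\Phi'\|^2=(D-D')^2+DD'\|\Phi-\Phi'\|^2$. Thus the excess over the free value is at most $\mathbb E\sum\|\Phi-\Phi'\|^2/2b^2$, summed over all moves. Consider the squared Hilbert-Schmidt norm $t=\|(S-S')A^{1/2}\|_2^2$. From
\[
S-S'=\lambda|w_j-w_j'\rangle\langle\gamma_j|+\lambda|w_j'\rangle\langle\gamma_j-\gamma_j'|,
\]
with $\|\gamma_j-\gamma_j'\|\le Kb$ and $2\langle w_j-w_j',w_j'\rangle=-\|w_j-w_j'\|^2=O(b)$, we get
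\[
t=\lambda^2\|w_j-w_j'\|^2A_{jj}+O(\lambda^2b^2)=O(\lambda^2b).
\]
The principal angles between the ranges of $J$ and $J'$ satisfy $\sum\sin^2\vartheta=\|(1-J'J'^\dagger)J\|_2^2\le t$, because $(1-J'J'^\dagger)(1+S')=0$. Hence $\langle\Phi,\Phi'\rangle^2=\prod\cos^2\vartheta\ge1-t$. The same estimate holds along the segment from $S$ to $S'$, so the overlap is positive by continuity. It follows that $\|\Phi-\Phi'\|^2\le2-2\sqrt{1-t}\le t+t^2$. The excess is therefore at most the average of
\begin{equation}
\lambda^2\int_k\epsilon w^2\,\sum_jA_{jj}+K\lambda^2V.\label{u3}
\end{equation}

We now add (\ref{u1})--(\ref{u3}). The terms with $i\ne j$ average to $O(\lambda^2V)$ by the $L^1$ bounds. By (\ref{H}), the coefficient of $\sum_jA_{jj}$ tends for $L\to\infty$ to
\[
-\lambda+\lambda^2\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\frac{(1-2\epsilon_kw)^2}{2\epsilon_k}=-\lambda+O(\lambda^2),
\]
so the ultraviolet divergences cancel. Finally, $A\ge1-S^\dagger S$ gives
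\[
0\le n_0^2V-\mathbb E\sum_jA_{jj}\le\mathbb E\sum_j\|S\gamma_j\|^2\le\lambda^2\,\mathbb E\sum_{ijl}\gamma(y_i-y_j)^2\,|\langle w_i,w_l\rangle|\le K\lambda^2V,
\]
since both factors in the last sum are bounded and integrable. We conclude that
\begin{equation}
\omega\le\omega_0-\lambda n_0^2+K\lambda^2.\label{upper}
\end{equation}

\paragraph{Lower bound.} We first need the following estimate, valid for any set $\Gamma$ of momenta,
\begin{equation}
\|\psi_\dn[\Gamma]\psi_\up[\Gamma]\Psi\|\le\int_\Gamma\sqrt{n_k}.\label{root}
\end{equation}
As in Refs.~\cite{Lieb,Goto}, we regard $\Psi$ as a matrix $W$ whose two indices are the configurations of the two species. Its polar decomposition reads $W=\rho_\up^{1/4}\,\mathcal U\,(\rho_\dn^{1/4})^T$, with $\mathcal U$ unitary and $\rho_\sigma$ the reduced states. The left side of (\ref{root}) is $\|\psi[\Gamma]W\psi[\Gamma]^T\|_2$. By H\"older's inequality for Schatten norms it is at most $\prod_\sigma\|\psi[\Gamma]\rho_\sigma^{1/4}\|_4$. Discard the empty modes from $\Gamma$, and consider the analytic family $\psi[1_\Gamma\,n_k^{1/4-z/2}]\,\rho_\sigma^{z/2}$, with powers taken on the support of $\rho_\sigma$. By (\ref{norms}), its operator norm on ${\rm Re}\,z=0$ and its Hilbert-Schmidt norm on ${\rm Re}\,z=1$ are both at most $(\int_\Gamma\sqrt{n_k})^{1/2}$. Complex interpolation\cite{Simon} gives the same bound for the $4$-norm at $z=1/2$. This proves (\ref{root}).

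Take $\Gamma=\{\xi_k>1\}$ and let $\Lambda$ be its complement. Define
\[
\mathcal O=B-\psi_\dn[\Gamma]\psi_\up[\Gamma],\qquad\frac1u=\frac1U-\int_\Gamma\frac1{2\xi_k}=\frac1\lambda+O(1),
\]
and the three nonnegative quantities
\[
\TT=\int_\Lambda|\xi_k||n_k-1_F|,\qquad R=\int_\Gamma\xi_k\Big(\sqrt{n_k}-\frac\Delta{2\xi_k}\Big)^2,\qquad X=\|\chi-u\mathcal O\Psi\| .
\]
The grand potential is $\omega=2\int_k\xi_kn_k+\Delta^2/U-2\,{\rm Re}\langle\chi,B\Psi\rangle$. Using (\ref{root}) and completing two squares,
\begin{equation}
\omega\ge\omega_0+2\TT+2R+X^2/u-u\|\mathcal O\Psi\|^2.\label{low1}
\end{equation}

To estimate the last term, let $\nu=\int_\Lambda|n_k-1_F|$ and $n_\Gamma=\int_\Gamma n_k$. Splitting the first integral at $|\xi_k|=\lambda+\sqrt\TT$, and using the definition of $R$ in the second,
\begin{equation}
\nu\le K(\lambda+\sqrt\TT),\qquad n_\Gamma\le2R+K\Delta^2.\label{nu}
\end{equation}
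The operator $B_\Lambda=\psi_\dn[\Lambda]\psi_\up[\Lambda]$ has norm at most $K$, and $\|(\mathcal O-B_\Lambda)\Psi\|\le K\sqrt{n_\Gamma}$ by (\ref{norms}). Introduce the hole and particle annihilators $h_\sigma=\psi_\sigma[F]^\dagger$ and $p_\sigma=\psi_\sigma[\Lambda\setminus F]$. Acting on $\Psi$, each gives a vector of norm at most $\sqrt\nu$. We have
\[
B_\Lambda^\dagger B_\Lambda=\prod_\sigma\big(n_0-h^\dagger_\sigma h_\sigma+p^\dagger_\sigma p_\sigma+h_\sigma p_\sigma+p^\dagger_\sigma h^\dagger_\sigma\big).
\]
Momentum conservation gives $\langle h_\sigma p_\sigma\rangle=0$. Every term containing both a creator and an annihilator can be normal ordered without contractions, and has expectation $O(\nu)$.

Apart from $n_0^2$, only $h_\up p_\up h_\dn p_\dn$ and its adjoint remain. Let $\Pi_j$ be this product with all four momenta restricted to $|\xi_k|\le2^{-j}$, so that $\Pi_0$ is the product itself. The difference $\Pi_j-\Pi_{j+1}$ is a sum of four terms, each with one field in the shell $2^{-j-1}<|\xi_k|\le2^{-j}$. That field may be anticommuted onto $\Psi$, where it gives a norm at most $(2^{j+1}\TT)^{1/2}$. The other three have operator norms at most $K2^{-j/2}$. Thus $|\langle\Pi_j-\Pi_{j+1}\rangle|\le K2^{-j}\sqrt\TT$. We sum until $\lambda\le2^{-j}<2\lambda$, where $\|\Pi_j\|\le K\lambda^2$. Altogether $\|B_\Lambda\Psi\|^2=n_0^2+O(\lambda+\sqrt\TT)$, and so
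\[
\|\mathcal O\Psi\|^2\le n_0^2+K\big(\lambda+\sqrt\TT+\sqrt R+R+\Delta+\Delta^2\big).
\]
In addition, $\Delta\le X+u\|\mathcal O\Psi\|\le X+Ku(1+\sqrt R+\Delta)$. For small $\lambda$ this gives $\Delta\le2X+K\lambda(1+\sqrt R)$. We insert these bounds in (\ref{low1}). The errors involving $\TT$, $R$ and $X$ are absorbed by half of the positive terms at a cost $K\lambda^2$, leaving
\begin{equation}
\omega\ge\omega_0-\lambda n_0^2-K\lambda^2+\TT+R+X^2/2u .\label{lower}
\end{equation}

Comparison with (\ref{upper}) shows that $\TT+R\le K\lambda^2$ and $X\le K\lambda^{3/2}$. Then $\Delta\le K\lambda$, and (\ref{nu}) gives the first part of (\ref{structure}). The second follows because $\|(\mathcal O-\psi_\dn[F]\psi_\up[F])\Psi\|\le K\sqrt{\nu+n_\Gamma}$ and $u=\lambda+O(\lambda^2)$.

\subsection{The gap on the BCS side}

By (\ref{structure}), $\|h_\dn^\dagger h_\up^\dagger\Psi\|^2=\langle\prod_\sigma(n_0-h_\sigma^\dagger h_\sigma)\rangle=n_0^2+O(\lambda)$, and therefore
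\begin{equation}
\Delta=\lambda n_0\big(1+O(\sqrt\lambda)\big).\label{weakC}
\end{equation}
This is the known weak-coupling contact\cite{HPZ}.

The information in (\ref{structure}) lets us improve (\ref{Bessel}) near the Fermi surface. Put $E=\min(E_1,1)$ and suppose that $E\ge\lambda$. In (\ref{Pf}) take for $f$ the indicator of $|\xi_k|\le E/2$, whose measure is $s\ge c\lambda$. By (\ref{P2}), the left side is at least $3Es/8$. On the right side we replace $\psi_\dn(0)$ by $h_\dn^\dagger$, and then $\chi$ by $\lambda h^\dagger_\dn h^\dagger_\up\Psi$. By (\ref{norms}) and (\ref{structure}), each replacement costs at most $K\lambda\sqrt{s\lambda}$. What remains is bounded by
\[
\lambda\,\|h_\dn h_\dn^\dagger\|\,\|h_\up\psi_\up[f]\Psi\|\le\lambda n_0\big(s+K\sqrt{s\lambda}\big),
\]
where we used $h_\up\psi_\up[f]=\int_Ff-\psi_\up[f]h_\up$. Hence $E\le K\lambda(1+\sqrt{\lambda/s})\le K\lambda$.

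It follows that there is a constant $\lambda_0>0$ such that, for $0<\lambda\le\lambda_0$,
\begin{equation}
E_1\le K\lambda\qquad{\rm and}\qquad\Delta\ge c\lambda .\label{BCS}
\end{equation}
This proves (\ref{main}) for $\eta\le-8\pi/\lambda_0$. For every larger $\eta$, the monotonicity of the contact gives $\Delta\ge c\lambda_0$, and (\ref{central}) applies. Thus (\ref{main}) holds for all $\mu>0$.

\subsection{The gap on the BEC side}

Now let $\mu=-1$. If $E_g\le1$ there is nothing to prove, so we assume $E_g>1$. We shall show that for any fixed length $\ell\ge1$
\begin{equation}
E_1\le1+K/\ell^2\qquad{\rm provided}\qquad n\ell^2\le c.\label{BEC}
\end{equation}
If $\Delta$ is below a suitable constant, (\ref{dens}) allows $\ell$ to be a constant times $1/\Delta$ (or arbitrarily large, if $\Delta=0$). Then $E_1^2\le1+K\Delta^2$. Larger $\Delta$ is covered by (\ref{central}). So (\ref{BEC}) completes the proof of (\ref{main}).

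We add one atom to the exact ground state and keep it away from all the others, in the spirit of Dyson's trial function for hard-sphere bosons\cite{Dyson}. For fermions, antisymmetrization would normally produce exchange terms that depend on unknown correlations of $\Psi$. We avoid them by inserting the atom only where the surrounding gas is spin-neutral on every length scale. The added atom can then be identified from the configuration, and all exchange terms vanish.

\paragraph{Spin neutrality.} Let $Z$ be a configuration of atoms, with positions $z_i$ and spins $\sigma_i=\pm1$. For a real function $\Phi(Z)$ put $|\nabla_Z\Phi|^2=\sum_{Z'}(\Phi(Z')-\Phi(Z))^2/2b^2$, where $Z'$ differs from $Z$ by one hop. We define $|\nabla_x\cdot|^2$ likewise for functions of a lattice point $x$. Only the hopping terms, of size $b^{-2}$, fail to commute with $\Phi$, so
\begin{equation}
\langle\Phi(\HH-\Omega)\Phi\rangle=\tfrac12\langle[\Phi,[\HH,\Phi]]\rangle\le\langle|\nabla_Z\Phi|^2\rangle.\label{IMS}
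\end{equation}
If $\Phi$ is odd under reversal of all spins, a spin rotation by $\pi$ changes the sign of $\Phi\Psi$. This vector is then orthogonal to the singlets, and $E_g\ge1$ gives
\begin{equation}
\langle\Phi^2\rangle\le\langle|\nabla_Z\Phi|^2\rangle.\label{Poin}
\end{equation}

Let $\theta(t)=\min(1,[2-t]_+)$. A cell $Q$ consists of a scale $r\in\{1,2,4,\dots\}$, $r\le\ell$, and a center $q\in r\mathbb Z^3$. Only cells within $K\ell$ of the origin will occur. Let $N_j$ be the number of atoms within distance $jr$ of $q$, and define the spin of the cell,
\[
S_Q=\sum_i\sigma_i\,\theta(|z_i-q|/r).
\]
We claim that
\begin{equation}
p_Q\equiv\big\langle N_3\,1(|S_Q|>\tfrac1{10},\ N_6<r)\big\rangle\le Knr.\label{pQ}
\end{equation}

The proof iterates (\ref{Poin}), as in the usual passage from a spectral gap to concentration\cite{GM}. Put $M=\sum_i\theta(|z_i-q|/3r)$, so that $N_3\le M\le N_6$. The function $g=\min(M,\sqrt M,[2r-M]_+)$ is $1$-Lipschitz in $M$ and vanishes unless $N_3<2r$. Let $I(s)=\langle g^2\,1(|S_Q|>s)\rangle$. For $s=1/10$ or $1/20$, apply (\ref{Poin}) to $g\,\phi(S_Q)$, where $\phi$ is odd, zero on $[0,2s/3]$, one on $[s,\infty)$, and linear in between. A hop changes $S_Q$ and $M$ by at most $b/r$. It changes them only if the atom is within $3r$ and $7r$ of $q$, respectively. Therefore
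\[
I(s)\le\frac K{r^2}\big\langle g^2N_3\,1(|S_Q|>s/2)\big\rangle+\frac K{r^2}\langle N_7\rangle\le\frac Kr\,I(s/2)+Knr.
\]
Starting from $I(1/40)\le\langle M\rangle\le Knr^3$, two steps give $I(1/10)\le Knr$. On the event in (\ref{pQ}) one has $1\le N_3\le M=g^2$, so the claim follows.

\paragraph{The trial state.} Let $v$ be the lattice Yukawa potential, $(-\nabla^2+\ell^{-2})v=\alpha\delta$. In terms of the heat kernel, $v=\alpha\int_0^\infty e^{-t/\ell^2}k_t\,dt\ge0$. By the local central limit theorem, $k_t(x)\ge ct^{-3/2}$ for $t\ge1$ and $|x|\le25\sqrt t$, when $b$ is small. Keeping only $r^2\le t\le2r^2$, we can fix the constant $\alpha$ so that
\begin{equation}
v(x)\ge1/r\qquad{\rm for}\quad|x|\le25r,\quad1\le r\le\ell.\label{v}
\end{equation}
Let $\beta(s)=\min(1,[8|s|-1]_+)$. We define the weight $G(x,Z)=G_1G_2$ by
\begin{equation}
G_1=\Big[1-\sum_iv(x-z_i)\Big]_+,\qquad G_2=1-\max_Q\,\theta\Big(\frac{|x-q|}{9r}\Big)\beta(S_Q).\label{G}
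\end{equation}
If $G_1\ne0$, then by (\ref{v}) fewer than $r$ atoms lie within $25r$ of $x$. In particular, none lies within distance $25$. If $G_2\ne0$, every cell with $|x-q|\le9r$ has $|S_Q|<1/4$. Take a real normalized $f(x)$, supported in $|x|\le\ell$, with $\int dx|\nabla_xf|^2\le K/\ell^2$. The trial state is
\begin{equation}
\Psi'=\int dx\,f(x)\,\psi_\up^\dagger(x)\,G(x,Z)\,\Psi .\label{trial}
\end{equation}

Consider two nonzero terms $(x,Z)$ and $(x',Z')$ of (\ref{trial}). They contribute to the norm or the energy only if the full configurations $Z+x$ and $Z'+x'$ are equal or differ by one hop. Suppose that the added atom of one is not the added atom of the other. Then $x'$ is within $b$ of an atom of $Z$, so $24\le|x-x'|\le2\ell$. Choose the scale with $4r\le|x-x'|<8r$, and a center with $|x-q|<r$. Then $3r<|x'-q|<9r$, so both $|S_Q(Z)|$ and $|S_Q(Z')|$ are below $1/4$, and
\[
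S_Q(Z+x)=S_Q(Z)+1>\tfrac34,\qquad S_Q(Z'+x')=S_Q(Z')<\tfrac14 .
\]
This is impossible, since one hop changes $S_Q$ by at most $b$. Hence there are no exchange terms. The added atom also never shares a site with another, so it behaves as a distinguishable free particle with energy $\epsilon_k+1$. Using (\ref{IMS}) for each $x$,
\begin{equation}
E_1\le1+\frac{\int dx\,\big\langle|\nabla_x(fG)|^2+f^2|\nabla_ZG|^2\big\rangle}{\int dx\,f^2\langle G^2\rangle}.\label{var}
\end{equation}

\paragraph{Its energy.} Write $|\nabla\cdot|^2=|\nabla_x\cdot|^2+|\nabla_Z\cdot|^2$. Since $0\le G_1,G_2\le1$, we have $|\nabla G|^2\le2|\nabla G_1|^2+2G_1^2|\nabla G_2|^2$.

Let $\varphi=\sum_iv(x-z_i)$, so that $G_1=1-\min(\varphi,1)$. Summation by parts gives
\[
\int dx\,|\nabla_x\min(\varphi,1)|^2\le\int dx\,\min(\varphi,1)(-\nabla^2\varphi)\le\alpha N ,
\]
with $N$ the total number of atoms. A hop of atom $i$ changes $G_1$ by no more than it changes $\min(v(x-z_i),1)$. The same estimate for a single atom thus gives $\int dx|\nabla_ZG_1|^2\le\alpha N$. By translation invariance, $\langle|\nabla G_1|^2\rangle\le4\alpha n$ at every $x$.

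For $G_2$ we bound the squared change of the maximum in (\ref{G}) by the sum of the squared changes of its entries. A cell contributes only if $|x-q|\le19r$ and $|S_Q|>1/10$, and then it contributes at most $KN_3/r^2$. If also $G_1\ne0$, such a cell has $N_6<r$. At each scale the number of cells with $|x-q|\le19r$ is at most $K$. By (\ref{pQ}), summing over the dyadic scales,
\[
\langle G_1^2|\nabla G_2|^2\rangle\le K\sum_r\frac{nr}{r^2}\le Kn .
\]
In the same way, the probability that $G_1\ne0$ and $G_2\ne1$ is at most $K\sum_rnr\le Kn\ell$. Since $\langle\varphi\rangle=2\alpha n\ell^2$,
\[
\langle G^2\rangle\ge1-4\alpha n\ell^2-Kn\ell\ge\tfrac12
\]
when $n\ell^2\le c$. Then (\ref{var}) gives $E_1\le1+K(n+\ell^{-2})$, which is (\ref{BEC}). The proof of (\ref{main}) is complete.

\section{Final Remarks}

In this article we have shown that the mean-field relation between the contact and the gap holds for the interacting gas as a one-sided bound, uniformly over the crossover. A thermodynamic measurement therefore places a rigorous ceiling on the excitation gap. Conversely, an observed gap requires a minimum contact. If one accepts the local density approximation, (\ref{main}) may be integrated over a harmonic trap: the total contact $-\partial\Omega/\partial\eta$ is then at least $m/(4\pi\hbar^2K_0)$ times the spatial integral of the local value of $E_g^2-\mu_-^2$.

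We end by comparing with experiment and with accepted asymptotic formulas. These comparisons are not part of the proof. At unitarity, $\mu\approx0.38\,\epsilon_F$\cite{Ku} and $CV/Nk_F\approx3.2$\cite{Hoinka}, so that $\Delta\approx0.66\,\epsilon_F$. Then (\ref{two}) applies and gives $E_g\lesssim1.3\,\epsilon_F$, about three times the measured $0.44\,\epsilon_F$\cite{Schirotzek}.

In the molecular limit one expects $E_g\approx|\mu|+3\pi\hbar^2a_{ad}\,n/m$, where $a_{ad}\approx1.18a$ is the atom-dimer scattering length\cite{STM}, while $C\approx8\pi n/a$. Hence $(E_g^2-\mu^2)/\Delta^2\to3a_{ad}/8a\approx0.44$. The bound (\ref{main}) thus has the right order both at unitarity and in the BEC extreme, where it captures the order of the many-body correction to the gap. In the BCS extreme the gap is expected to be exponentially small\cite{GMB}, whereas $\Delta$ is linear in $|a|$ by (\ref{weakC}). One should therefore not expect a reverse inequality.

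We have not determined the best constant, and the value of $K_0$ produced by Section 4 is very large. All the values just quoted are compatible with $K_0=1$. Whether the mean-field formula (\ref{MF}), evaluated with the exact contact and chemical potential, is itself an upper bound remains open.

\begin{thebibliography}{99}
\bibitem{Schirotzek} Schirotzek A, Shin Y, Schunck C H and Ketterle W 2008 {\it Phys. Rev. Lett.} {\bf 101} 140403
\bibitem{Tan} Tan S 2008 {\it Ann. Phys.} {\bf 323} 2952, 2971 and 2987
\bibitem{BP} Braaten E and Platter L 2008 {\it Phys. Rev. Lett.} {\bf 100} 205301
\bibitem{Hoinka} Hoinka S, Lingham M, Fenech K, Hu H, Vale C J, Drut J E and Gandolfi S 2013 {\it Phys. Rev. Lett.} {\bf 110} 055305
\bibitem{Pieri} Pieri P, Perali A and Strinati G C 2009 {\it Nature Phys.} {\bf 5} 736
\bibitem{RR} Romero-Roch\'{\i}n V 2010 The thermodynamic origin of the Contact and its relation to the gap in the BEC-BCS crossover, arXiv preprint
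\bibitem{HPZ} Haussmann R, Punk M and Zwerger W 2009 {\it Phys. Rev. A} {\bf 80} 063612
\bibitem{Gubler} Gubler P, Yamamoto N, Hatsuda T and Nishida Y 2015 {\it Ann. Phys.} {\bf 356} 467
\bibitem{HL} Harris A B and Lange R V 1967 {\it Phys. Rev.} {\bf 157} 295
\bibitem{Cohen} Cohen T D 2005 {\it Phys. Rev. Lett.} {\bf 95} 120403
\bibitem{Goto} Goto Y 2026 Stability and thermodynamic limit of $N+M$ fermion systems with point interactions, arXiv:2612.22150
\bibitem{WC} Werner F and Castin Y 2012 {\it Phys. Rev. A} {\bf 86} 013626
\bibitem{Lieb} Lieb E H 1989 {\it Phys. Rev. Lett.} {\bf 62} 1201
\bibitem{Koltun} Koltun D S 1972 {\it Phys. Rev. Lett.} {\bf 28} 182
\bibitem{LSS} Lieb E H, Seiringer R and Solovej J P 2005 {\it Phys. Rev. A} {\bf 71} 053605
\bibitem{Simon} Simon B 2005 {\it Trace Ideals and Their Applications} 2nd edn (Providence: AMS) chapter 2
\bibitem{Dyson} Dyson F J 1957 {\it Phys. Rev.} {\bf 106} 20
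\bibitem{GM} Gromov M and Milman V D 1983 {\it Amer. J. Math.} {\bf 105} 843
\bibitem{Ku} Ku M J H, Sommer A T, Cheuk L W and Zwierlein M W 2012 {\it Science} {\bf 335} 563
\bibitem{STM} Skorniakov G V and Ter-Martirosian K A 1957 {\it Sov. Phys. JETP} {\bf 4} 648
\bibitem{GMB} Gor'kov L P and Melik-Barkhudarov T K 1961 {\it Sov. Phys. JETP} {\bf 13} 1018
\end{thebibliography}

\end{document}
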